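\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{cor}{Corollary} \newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}{\noindent {\sc Proof:}}{$\Box$ \vspace{2 ex}}
\DeclareMathOperator{\Aut}{Aut} \DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rad}{rad} \DeclareMathOperator{\Uni}{Uni}

\begin{document}

\begin{center}
A Young Tableau Algorithm for the Finite Unitary, Symplectic and Orthogonal Groups
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A coin tossing algorithm is given which grows a random unipotent conjugacy
class of the finite unitary, symplectic or orthogonal groups, in every
characteristic. It answers questions of Fulman and explains the products of
Rudvalis and Shinoda by independent random variables. Steinberg's count of
unipotent elements is proved bijectively for the unitary and symplectic
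groups, and for the orthogonal groups in odd characteristic.
\end{abstract}

\section{Introduction and Background}

Fulman \cite{F1} showed that the Jordan form at the eigenvalue $1$ of a large
random element of $GL(n,q)$ can be grown by tossing independent coins. His
``Young Tableau Algorithm'' does not apply to the unitary groups, where some
of its probabilities become negative, and he asked for analogs for the
symplectic and orthogonal groups. This paper gives an algorithm for all three
families and all $q$. It produces the conjugacy class itself, and not only
the Jordan form.

For a partition $\lambda$, let $m_s$ be the number of parts equal to $s$, and
let $\lambda_s'=m_s+m_{s+1}+\cdots$. Fix a prime power $q$ and one of the
following types.
\[ \begin{array}{l|l|c|c|c}
\mbox{type} & \mbox{form} & Q & \epsilon & c\\ \hline
U & \mbox{hermitian} & q^2 & 1 & q\\
Sp & \mbox{alternating} & q & -1 & 1\\
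O \ (q \mbox{ odd}) & \mbox{symmetric} & q & 1 & q
\end{array} \]
Let $F$ be the field with $Q$ elements. Put $\bar a=a^q$ in type $U$ and
$\bar a=a$ otherwise. A {\em space} is a finite dimensional vector space $V$
over $F$ with a nondegenerate form of the given type. The form is linear in
its first argument, and $(x',x)=\epsilon\overline{(x,x')}$. Write $G(V)$ for
the isometry group. The map $a\mapsto a+\epsilon\bar a$ has fibres of size
$Q/c$. Its image $T$ has size $c$ and contains every value $(x,x)$. We often
use Witt's theorem \cite{Tay}: an isometry between two subspaces of $V$,
degenerate or not, extends to an element of $G(V)$. In particular, orthogonal
summands can be cancelled.

In type $O$ with $q$ even, a space is a symplectic space with a quadratic
form polarizing to its alternating form. (The odd dimensional orthogonal
groups are then isomorphic to symplectic groups.) This case will be deduced
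from type $Sp$, and is included only where we say so.

A {\em class} $C$ is an isomorphism class of pairs $(V,g)$ with $g\in G(V)$
unipotent. It has a dimension $\dim C=\dim V$ and a Jordan type $\lambda(C)$.
The number of parts $k(C)$ of $\lambda(C)$ is the dimension of the fixed
space of $g$. Let $\Aut C$ be the centralizer of $g$ in $G(V)$. For
$0<u\le1$ define, in all cases,
\[ W(C)=\frac{u^{\dim C}}{|\Aut C|},\qquad Z(u)=\sum_C W(C),\qquad
M_u(C)=\frac{W(C)}{Z(u)}. \]
These are the analogs of the measures in \cite{F1}. In particular $M_1$ is
the limiting law of the part at the eigenvalue $1$ of a random isometry
(Lemma \ref{limit}). The algorithm will show that
\begin{equation}\label{Z}
Z_U=\prod_{r\ge1}\frac1{1+u/(-q)^r},\quad
Z_{Sp}=\prod_{r\ge1}\frac1{1-u^2/q^{2r-1}},\quad
Z_O=\begin{cases}(1+u)Z_{Sp}& q\mbox{ odd}\\
(1+u^2)Z_{Sp}& q\mbox{ even.}\end{cases}
\end{equation}

The closest earlier work is Fulman's sequel \cite{F2}. For odd $q$ it samples
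the symplectic and orthogonal Jordan types column by column with Markov
chains, starting from Wall's class sizes \cite{Wall} and a formula for the law
of the first column. Its closing remarks describe how to include signs, at the
cost of unwieldy formulas, and ask for an explanation of the product formulas
by independent random variables. Jordan types in even characteristic were
enumerated by character theory in \cite{FG} and \cite{FST}, and the latter
also gives a column by column chain. Our proofs use neither characters nor
the classification of conjugacy classes.

Some ingredients have precedents. Growing a unipotent matrix by bordering it
goes back to Kirillov and Borodin \cite{Bor}. Cuenca and Olshanski \cite{CO}
computed the resulting changes of Jordan type for unitary Lie algebras. Our
normalizing constants are related to Hall--Littlewood identities of Kawanaka
\cite{Kaw} and Warnaar \cite{War}. Identities of that kind underlie the
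half-space processes of \cite{BBC}, which add horizontal strips to
partitions.

Section \ref{Algorithms} states the algorithm and proves the main result,
Theorem \ref{main}. Theorem \ref{parts} is a version with explicit rules on
partitions. Section \ref{Applications} has three applications. The first is a
bijective proof of Steinberg's count. Such a proof was requested in \cite{F1},
and for $GL(n,q)$ it is due to Crabb \cite{Cr} and Leinster \cite{Le}. The
second supplies the independent random variables requested in \cite{F1} and
\cite{F2}. The third derives Lusztig's counts. The enumerative formulas in
these applications are known. What is new is the algorithm, the independence
and the bijection.

\section{Probabilistic Algorithms}\label{Algorithms}

The algorithm enlarges a pair $(V,g)$ in two ways.

A {\em single move}, which occurs only when $c>1$, picks $\tau$ uniformly in
$T\setminus\{0\}$ and adjoins a fixed vector $x\perp V$ with $(x,x)=\tau$.
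Let $S(B,C)$ be the chance that this takes the class $B$ to the class $C$.

For the second kind of move, let $V^+=Fe\oplus V\oplus Ff$, where $e,f$ are
isotropic, orthogonal to $V$, and $(e,f)=1$. Put
\[ R(V)=\{(v,a)\in V\times F:\ a+\epsilon\bar a=-(v,v)\}. \]
The isometries of $V^+$ which fix $e$ are exactly the maps
\[ g_{v,a}:\quad e\mapsto e,\qquad x\mapsto gx-(gx,v)e\quad(x\in V),\qquad
f\mapsto f+v+ae, \]
with $g\in G(V)$ and $(v,a)\in R(V)$. The map $g_{v,a}$ is unipotent if and
only if $g$ is. For $g$ in the class $B$, let $P(B,C)$ be the chance that
$g_{v,a}$ lies in $C$ when $(v,a)$ is uniform in $R(V)$.

To find the Jordan type of $g_{v,a}$, put $X=g-1$. The {\em level} of $v$ is
the least $s\ge0$ with $v\in\im X+\ker X^s$. This subspace has codimension
$\lambda'_{s+1}$. If $s\geq 1$, then $v$ has a nonzero image $[v]$ in the
$m_s$ dimensional space
\[ L_s=(\im X+\ker X^s)/(\im X+\ker X^{s-1}). \]
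The adjoint of $X$ is $-g^{-1}X$, so $(\ker X^j)^\perp=\im X^j$. It follows
that
\[ \beta_s([x],[x'])=(X^{s-1}x,x')\qquad(x,x'\in\ker X^s) \]
is a well defined nondegenerate form on $L_s$, and that
$\beta_s([x'],[x])=(-1)^{s-1}\epsilon\,\overline{\beta_s([x],[x'])}$.

\begin{lemma}\label{jordan}
Let $g$ be unipotent and let $v$ have level $s$. The Jordan type of $g_{v,a}$
is obtained from that of $g$ as follows.
\begin{enumerate}
\item If $s=0$, one of the $Q/c$ values of $a$ creates two parts $1,1$. Each
other value creates a part $2$.
\item If $s\ge1$ and $\beta_s([v],[v])\ne0$, a part $s$ becomes $s+2$.
\item If $s\ge1$ and $\beta_s([v],[v])=0$, two parts $s,s$ become $s+1,s+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Conjugation by $1_{x,b}$ replaces $v$ by $v+Xx$ and matches the admissible
values of $a$ bijectively. So we may assume $X^sv=0$. If $s=0$, then
$g_{0,a}$ is the sum of $g$ and the map $e\mapsto e$, $f\mapsto f+ae$. This
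proves the first part.

Let $s\ge1$ and $Y=g_{v,a}-1$. For $x\in V$ and $j\geq 1$ one has
$Y^jx=X^jx-(gX^{j-1}x,v)e$. Hence
\[ Y^sx=-\beta_s([x],[v])e\quad(x\in\ker X^s),\qquad
Y^{s+1}f=-\beta_s([v],[v])e. \]
Choose $\Pi\subset\ker X^s$ containing $v$ on which $\beta_s$ is
nondegenerate, a line in case 2 and a plane in case 3. The invariant subspace
$V_1$ generated by $\Pi$ is a sum of $\dim\Pi$ Jordan blocks of size $s$,
with fixed space $X^{s-1}\Pi$. Its radical is invariant and contains no
nonzero fixed vector, so $V_1$ is nondegenerate. Since $g_{v,a}=g$ on the
orthogonal complement of $V_1$ in $V$, we may assume $V=V_1$.

In case 2, $\dim V^+=s+2$ and $Y^{s+1}\ne0$, so there is one block. In case
3, $\dim V^+=2s+2$ and $Y^{s+1}=0$. The image of $Y^s$ contains $e$ and
$Y^sf\equiv X^{s-1}v \pmod{Fe}$, so there are two blocks of size $s+1$.
\end{proof}

Thus under $P$ the number of parts $k$ increases by $0$, $1$ or $2$ with
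respective probabilities
\begin{equation}\label{kstep}
1-Q^{-k},\qquad Q^{-k}(1-c/Q),\qquad cQ^{-k-1}.
\end{equation}
Define
\[ f_N(k)=\prod_{i=0}^{k-1}(1-Q^{i-N}). \]
This is the chance that $N$ random vectors generate $V$ as an $F[g]$-module,
and it vanishes for $k>N$. A {\em double move at stage $N$} replaces $g$ by
$g_{v,a}$, where $(v,a)\in R(V)$ is chosen with probability proportional to
$f_N(k(g_{v,a}))$.

\begin{center} The Young Tableau Algorithm for Types $U$, $Sp$ and $O$ \end{center}

\begin{description}
\item[Step 0] Begin with $N=1$ and the zero space.

\item[Step 1] Put $y=Q^{-N}$. Roll a die whose three faces have probabilities
proportional to
\[ 1-u^2y,\qquad (c-1)uy,\qquad u^2y(1-cy). \]
On the first face go to Step 3. On the second make a single move, and on the
third make a double move at stage $N$. After either move go to Step 2.

\item[Step 2] Toss a coin whose chance of heads is $u^2y$. On heads make a
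double move at stage $N$ and repeat Step 2. On tails go to Step 3.

\item[Step 3] Stage $N$ is over. Increase $N$ by $1$ and go to Step 1.
\end{description}

All rolls and tosses are independent, and their laws do not depend on the
current class. The output is the class held after the last move.

For {\em type $O$ with $q$ even}, first run the symplectic algorithm. Then
toss one last coin, with chance of heads $u^2/(1+u^2)$. On heads replace $g$
by $g_{v,a}$ with $(v,a)$ uniform in $R(V)$. Finally choose uniformly an
invariant quadratic form polarizing to the alternating form.

As in \cite{F1}, the history of the algorithm is described by weights on
paths. A {\em path} is a sequence of classes $\gamma=(C_0,\dots,C_r)$ in
which $C_0$ is the zero class and the dimensions increase. Set
$k(\gamma)=k(C_r)$ and
\[ W(\gamma)=\prod_{i=1}^r
\frac{u^2P(C_{i-1},C_i)+(c-1)u\,S(C_{i-1},C_i)}{Q^{k(C_i)}-1},\qquad
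z_N=\frac{(1+cu/Q^N)(1-u/Q^N)}{1-u^2/Q^N}. \]

\begin{theorem}\label{main}
Let $0<u\le1$. In types $U$, $Sp$ and $O$, for every $q$, the algorithm
almost surely makes finitely many moves, its output has law $M_u$, and
{\rm(\ref{Z})} holds. In the three cases of the table, moreover:
\begin{enumerate}
\item The class held at the end of stage $N$ has law
$W(C)f_N(k(C))/(z_1\cdots z_N)$.
\item The algorithm traces the path $\gamma$ with probability
$W(\gamma)/Z(u)$.
\end{enumerate}
In type $O$ with $q$ even, it traces the symplectic path $\gamma$ with
probability $q^{k(\gamma)}W(\gamma)/Z_O(u)$.
\end{theorem}

The proof rests on one identity. Measures are written as row vectors, and a
function of $k$ multiplies a measure pointwise.

\begin{lemma}\label{key}
On classes, $(Q^k-1)W=u^2WP+(c-1)u\,WS$.
\end{lemma}

\begin{proof}
Let $C$ be a class on $V$. Then $(Q^{k(C)}-1)/|\Aut C|$ is $1/|G(V)|$ times
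the number of pairs $(g,x)$ with $g\in C$ and $gx=x\ne0$. By Witt's theorem,
the nonzero $x$ with a given value $\tau=(x,x)$ form at most one orbit. That
orbit contributes the proportion of elements of the stabilizer of $x$ which
lie in $C$.

If $\tau\ne0$, the stabilizer is $G(x^\perp)$. These values of $\tau$
together contribute $(c-1)\sum_BS(B,C)/|\Aut B|$. If $\tau=0$, we may take
$V=V_0^+$ and $x=e$, where $V_0$ is determined up to isometry. The stabilizer
consists of the maps $g_{v,a}$, and it contributes $\sum_BP(B,C)/|\Aut B|$.
When an orbit is absent, the corresponding terms vanish. Multiply by
$u^{\dim C}$.
\end{proof}

\noindent{\sc Proof of Theorem \ref{main}:}
By Lemma \ref{key} and induction on dimension, $W(C)$ is the sum of
$W(\gamma)$ over the paths ending at $C$. It therefore suffices to work with
paths. Regard $P$ and $S$ as matrices which append a term to a path. The
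identity of Lemma \ref{key} then holds on paths, by the definition of
$W(\gamma)$.

Fix $N\ge1$ and put $y=Q^{-N}$. The definition of $f_N$ gives
\begin{equation}\label{f}
f_N(k+1)=(1-Q^{k-N})f_N(k)=(1-y)f_{N-1}(k),\qquad
f_N-f_{N-1}=\frac{y(Q^k-1)}{1-y}f_N.
\end{equation}
From (\ref{kstep}) we get $Pf_N=D_Nf_N$, where
\begin{align*}
D_N(k)&=1-Q^{-k}+Q^{-k}(1-Q^{k-N})
\Big[1-\frac cQ+\frac cQ(1-Q^{k+1-N})\Big]\\
&=1-y-cy(1-Q^{k-N}).
\end{align*}
With (\ref{f}) this yields
\begin{equation}\label{Pf}
Pf_N=(1-y)(f_N-cyf_{N-1}).
\end{equation}

The double move at stage $N$ has matrix
$P_N(B,C)=P(B,C)f_N(k(C))/(Pf_N)(B)$, which we set to $0$ when the
denominator vanishes. The algorithm never uses such a row. Indeed $k\le N$
throughout stage $N$. For such $k$ one has $D_N(k)>0$ unless $k=0$ and
$cy=1$, and then the third face of the die has probability $0$.

Put $\mu_N=Wf_N$ and $\nu=\mu_N-\mu_{N-1}$. Note that $\mu_0$ is the unit
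mass on the trivial path. By (\ref{f}), Lemma \ref{key} and (\ref{Pf}),
\begin{align*}
\nu&=\frac y{1-y}\,f_N\cdot\big[u^2WP+(c-1)u\,WS\big]\\
&=u^2y(\mu_N-cy\mu_{N-1})P_N+(c-1)uy\,\mu_{N-1}S\\
&=u^2y\,\nu P_N+\mu_{N-1}\big[(c-1)uyS+u^2y(1-cy)P_N\big].
\end{align*}
Iterate this equation, which terminates on each path. The result is
\[ (1-u^2y)\mu_N=\mu_{N-1}\Big[(1-u^2y)I+\big((c-1)uyS+u^2y(1-cy)P_N\big)
\sum_{j\ge0}(1-u^2y)(u^2yP_N)^j\Big]. \]
The three weights in Step 1 add to $(1+cuy)(1-uy)$, and the bracket is this
number times the transition matrix of stage $N$. By induction, the path at the
end of stage $N$ has law $\mu_N/(z_1\cdots z_N)$.

Each stage is almost surely finite, and stage $N$ makes no move with
probability $1/z_N$. Since $\prod z_N$ converges, the Borel--Cantelli lemma
shows that there are finitely many moves. Since $f_N\to1$ pointwise, the final
path has law $W/\prod z_N$. Hence $Z(u)=\prod z_N$, which simplifies to
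(\ref{Z}).

It remains to treat type $O$ with $q$ even. By Lemma \ref{key} with $c=1$, the
last coin changes the symplectic law $W/Z_{Sp}$, on paths or on classes, into
\[ \frac{W+u^2WP}{(1+u^2)Z_{Sp}}=\frac{q^kW}{(1+u^2)Z_{Sp}}. \]
We recall the known fact (see \cite{FST}) that each $g\in Sp(V)$ preserves
exactly $q^{k}$ quadratic forms polarizing to the alternating form, where
$k=\dim\ker(g-1)$. Two such forms differ by $x\mapsto(x,v)^2$ for a unique
$v$, so $g$ preserves either $0$ or $q^k$ of them. For $V\ne0$, the group
$Sp(V)$ has two orbits on vectors and two on these forms. By Burnside's lemma
the value $0$ does not occur.

The orthogonal classes $\tilde C$ above the symplectic class $C$ of $g$ are
the orbits of $\Aut C$ on the invariant forms, with stabilizers
$\Aut\tilde C$. The last step thus selects $\tilde C$ with probability
$|\Aut C|/(q^k|\Aut\tilde C|)$. So the output has law
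$W(\tilde C)/((1+u^2)Z_{Sp})$. $\Box$ \vspace{2ex}

The algorithm can also be run on partitions alone. Call $s$ {\em alternating}
if it is odd in type $Sp$ or even in type $O$. Define
\[ \theta_s(m)=\begin{cases}
(1-1/q)(1-(-q)^{-m})&\mbox{in type }U\\
0&\mbox{if $s$ is alternating}\\
(1-1/q)(1-q^{-m})&\mbox{in the other cases, if $m$ is even}\\
1-1/q&\mbox{in the other cases, if $m$ is odd.}\end{cases} \]
A single move creates a part $1$. For $\lambda$ with $k$ parts, define
transition probabilities $\bar P$ by the following table, in which $s\ge1$.
\[ \begin{array}{l|l|l}
\mbox{change}&\bar P&\mbox{factor at stage }N\\ \hline
s\to s+2&Q^{-\lambda'_{s+1}}\theta_s(m_s)&1\\
s,s\to s+1,s+1&Q^{-\lambda'_{s+1}}(1-\theta_s(m_s))-Q^{-\lambda'_s}&1\\
\mbox{new part }2&Q^{-k}(1-c/Q)&1-Q^{k-N}\\
\mbox{new parts }1,1&cQ^{-k-1}&(1-Q^{k-N})(1-Q^{k+1-N})
\end{array} \]
A double move at stage $N$ makes each change with probability $\bar P$ times
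the factor, divided by $D_N(k)$. In type $O$ with $q$ even, use the symplectic
rules, and on heads of the last coin make one move according to $\bar P$.

\begin{theorem}\label{parts}
In types $U$, $Sp$ and $O$, for every $q$, the algorithm on partitions outputs
the law of $\lambda(C)$ under $M_u$.
\end{theorem}

\begin{proof}
Choose $C$ from $M_u$ conditioned on $\lambda(C)=\lambda$, and apply $P$. It
suffices to show that the new Jordan type has law $\bar P(\lambda,\cdot)$.
Summing Lemma \ref{key} over the classes of each Jordan type then gives the
same identity for $\bar P$. That identity and (\ref{kstep}) are all that the
proof of Theorem \ref{main} needs in order to find the law of the Jordan type.

A uniform $v$ has level at most $s$ with probability $Q^{-\lambda'_{s+1}}$,
and its image in $L_s$ is then uniform. By Lemma \ref{jordan}, we must show
that the expected proportion of nonisotropic vectors in $L_s$ is
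$\theta_s(m_s)$. Write $m=m_s$, which we may assume positive.

In type $U$ the form $\beta_s$ is hermitian up to a scalar, and the standard
count of nonisotropic vectors is $(q-1)q^{m-1}(q^m-(-1)^m)$. In type $O$ with
$s$ even, $\beta_s$ is skew and hence alternating. In type $Sp$ with $s=2j+1$,
we have $\beta_s([x],[x])=\pm(X^jx,X^jx)=0$.

In the remaining cases $\beta_s$ is symmetric, and we claim that it is uniform
among nondegenerate symmetric forms. Fix a unipotent linear map $g$ of type
$\lambda$. Let $\mathcal B$ be the vector space of $g$-invariant forms of the
given type, possibly degenerate. The classes of type $\lambda$ are the orbits
of the centralizer of $g$ in $GL$ on the nondegenerate members of
$\mathcal B$, and $W(C)$ is proportional to the orbit size. So we may choose
the form uniformly among these members.

The forms $\beta_j$ are defined for every member of $\mathcal B$ and depend
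linearly on it. A member is nondegenerate if and only if all $\beta_j$ are.
Indeed, a nonzero radical contains a nonzero fixed vector. This vector is
$X^{j-1}x$ for some $j$ and some $x\in\ker X^j$ with $[x]\ne0$ in $L_j$, and
then $[x]\in\rad\beta_j$.

A single Jordan block of size $s$ carries a nondegenerate invariant form. (Use
part 2 of Lemma \ref{jordan} repeatedly, starting in dimension $1$ or $2$.)
Pull this form back along a module map which kills the blocks of other sizes.
For any linear functional $\ell$ on $L_s$, one obtains in this way a member of
$\mathcal B$ with $\beta_s$ a nonzero constant times $\ell\otimes\ell$, and
with all other $\beta_j=0$. The forms $\ell\otimes\ell$ span the symmetric
forms in every characteristic. So for a uniform member of $\mathcal B$, the
form $\beta_s$ is uniform and independent of the other $\beta_j$. Conditioning
on nondegeneracy proves the claim.

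For every $q$, the number of invertible symmetric $m\times m$ matrices is
\cite{MacW}
\[ \Sigma_m=q^{m(m+1)/2}\prod_{i=1}^{\lceil m/2\rceil}(1-q^{1-2i}). \]
By taking Schur complements, $(q-1)q^{m-1}\Sigma_{m-1}$ of them have a nonzero
corner entry. The required proportion is therefore
$(1-q^{-m})(q-1)q^{m-1}\Sigma_{m-1}/\Sigma_m=\theta_s(m)$.
\end{proof}

{\bf Remarks}
\begin{enumerate}
\item Number the dots in order of creation, taking the two dots of a double
move from left to right, or downward if they share a column. The result is a
standard Young tableau.

\item For an example in type $Sp$, let $\lambda=(2,1,1)$ and $N=4$. A double
move leads to $(4,1,1)$, $(2,2,2)$ or $(2,2,1,1)$, with probabilities
proportional to $1-q^{-1}$, $q^{-1}-q^{-3}$ and $q^{-3}(1-q^{-1})^2$.

\item For odd $q$, a class is determined by the isometry types of the forms
$\beta_s$, which are Wall's signs \cite{Wall}. The proof of Lemma \ref{jordan}
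shows how they change. In case 2, $L_s$ is replaced by $[v]^\perp$, and
$L_{s+2}$ gains an orthogonal line of norm $-\beta_s([v],[v])$. In case 3,
$L_s$ loses a hyperbolic plane and $L_{s+1}$ gains one.
\end{enumerate}

\section{Applications}\label{Applications}

\begin{center} {\bf Application 1: Counting unipotent elements} \end{center}

Let $\Uni(V)$ be the set of unipotent elements of $G(V)$, and let $p$ be the
characteristic of $F$. Steinberg's theorem says that $|\Uni(V)|$ is the square
of the order of a Sylow $p$-subgroup. Since
$Z(u)=\sum_Vu^{\dim V}|\Uni(V)|/|G(V)|$, in types $U$ and $Sp$ this follows
from (\ref{Z}) and Euler's expansion of the product. The next theorem gives a
bijection instead. The idea of following the cyclic subspace of a vector comes
from the proofs for $GL(n,q)$ in \cite{Cr} and \cite{Le}. As in \cite{Le}, the
bijection depends on auxiliary choices. It involves no signs or cancellation
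of counts.

\begin{theorem}\label{bij}
In types $U$ and $Sp$ for every $q$, and in type $O$ for odd $q$, the
construction below is a bijection
\[ \Uni(V^+)\longrightarrow R(V)\times R(V)\times\Uni(V). \]
\end{theorem}

\begin{proof}
A {\em pattern} $D$ is a module $E=F[t]/(t-1)^d$ with a $t$-invariant form $b$
of the given type, possibly degenerate. Write $v_0$ for the generator $1$. A
pair $(g,v)\in\Uni(V)\times V$ has pattern $D$ if
$\phi(t)\mapsto\phi(g)v$ is an isometry of $E$ onto $F[g]v$. Let
$\mathcal X(V,D)$ be the set of such pairs. Let $r=\dim\rad E$, and fix a
space $\hat E\supset E$ of dimension $d+r$. It is the orthogonal sum of
$E/\rad E$ and $r$ hyperbolic planes, and it embeds in any space containing
$E$. So $\mathcal X(V,D)$ is empty unless $\hat E$ embeds in $V$.

\medskip
{\em Step 1. If $V=\hat E\perp V'$, there is a bijection
$\mathcal X(V,D)\to G(V)/G(V')\times\Uni(V')$ such that $v=\sigma v_0$
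whenever $(g,v)$ has first coordinate $\sigma G(V')$.}

Extend $t$ to an isometry $\hat t$ of $\hat E$, and let $\hat t$ act trivially
on $V'$. Let $K$ be the pointwise stabilizer of $E$ in $G(V)$, and let $K_0$
be the kernel of its action on $E^\perp/\rad E\cong V'$. Then
$K=K_0\rtimes G(V')$. The isometries which extend $t$ are uniquely of the form
$\hat t\kappa h$ with $\kappa\in K_0$ and $h\in G(V')$. Such a map acts as $h$
on $E^\perp/\rad E$, and it is unipotent on $\rad E$ and on the dual
$V/E^\perp$ of $E$. So it is unipotent if and only if $h$ is.

Fix representatives $\tau$ for $G(V)/K$. By Witt's theorem they correspond to
the isometric embeddings of $E$ in $V$. Each element of $\mathcal X(V,D)$ is
thus uniquely $(\tau\hat t\kappa h\tau^{-1},\tau v_0)$ with $h\in\Uni(V')$.
Send it to $(\tau\kappa G(V'),h)$.

\medskip
{\em Step 2. The patterns $D$ with $v_0$ nonzero and isotropic are in
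bijection with the pairs $(D',a)$, where $D'$ is any pattern and
$a+\epsilon\bar a=-b'(v_0',v_0')$. Under this bijection
$\hat E\cong(\hat E')^+$.}

The invariant forms on $F[t,t^{-1}]$ are given by the sequences
$b_i=b(t^i,1)$ with $b_{-i}=\epsilon\bar b_i$ and $b_0\in T$. A pattern
amounts to a pair $(b,r)$, where $r\ge0$ and $b$ is such a form whose radical
is generated by some power $(t-1)^\rho$. Here $d=\rho+r$. Define
\[ b'(x,x')=b((t-1)x,(t-1)x'),\qquad\mbox{so that}\qquad
b'_i=2b_i-b_{i+1}-b_{i-1}. \]
If $b_0=0$, then $a=b_1$ satisfies $a+\epsilon\bar a=-b_0'$. Conversely, given
$b'$ and such an $a$, the recurrence determines a unique sequence with $b_0=0$
and $b_1=a$. It satisfies $b_{-i}=\epsilon\bar b_i$, because this holds for
$i=0,1$ and is preserved by the recurrence.

One has $x\in\rad b'$ if and only if $(t-1)^2x\in\rad b$. So $\rad b$ is
generated by a power of $t-1$ exactly when $\rad b'$ is, and then
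$\rho'=\max(\rho-2,0)$. Put $D'=(b',r)$ if $b\ne0$, and $D'=(0,r-1)$ if $b=0$.
Then $D\mapsto(D',b_1)$ is the required bijection.

If $b=0$, clearly $\hat E\cong(\hat E')^+$. If $b\ne0$, then $b_0=0$ forces
$\rho\ge2$. The fixed line $\ell$ of $t$ in $E/\rad E$ is then isotropic, and
$\ell^\perp$ is the image of $t-1$. Multiplication by $t-1$ induces an
isometry $E'/\rad E'\to\ell^\perp/\ell$. Again $\hat E\cong(\hat E')^+$.

\medskip
{\em Step 3.} Sort the elements $g\in\Uni(V^+)$ by the pattern $D$ of $(g,e)$.
By Step 2, $\hat E$ embeds in $V^+$ if and only if $\hat E'$ embeds in $V$. In
that case write $V=\hat E'\perp V'$, and identify $\hat E$ with the complement
of $V'$ in $V^+$ in such a way that $v_0=e$.

By Step 1, the elements $g$ with pattern $D$ correspond to
$G_e/G(V')\times\Uni(V')$, where $G_e$ is the stabilizer of $e$ in $G(V^+)$.
Each element of $G_e$ is uniquely $1_{v,a}\sigma$ with $(v,a)\in R(V)$ and
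$\sigma\in G(V)$. So this set is
\[ R(V)\times G(V)/G(V')\times\Uni(V'), \]
which Step 1 identifies with $R(V)\times\mathcal X(V,D')$. Now take the union
over $D$. By Step 2, it is the product of $R(V)$ with the set of triples
$(g',v',a)$ such that $g'\in\Uni(V)$ and $(v',a)\in R(V)$.
\end{proof}

\begin{cor}
In the cases of Theorem \ref{bij}, iteration gives a bijection between the
unipotent elements of $G(V)$ and the ordered pairs of elements of a Sylow
$p$-subgroup.
\end{cor}

\begin{proof}
Write $V=V_n$, where $V_{i+1}=V_i^+$ and $V_0$ is anisotropic. Then
$\Uni(V_0)=\{1\}$, since a nonzero vector in $\ker X\cap\im X$ would be
isotropic. The unipotent radical of the stabilizer of a maximal isotropic flag
is a Sylow $p$-subgroup. Its elements are uniquely products of one map
$1_{v,a}$ from each of $R(V_{n-1}),\dots,R(V_0)$.
\end{proof}

{\bf Remark} Unlike the algorithm, this bijection does not cover the even
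dimensional orthogonal groups in even characteristic. Nor does it cover the
exceptional groups.

\begin{center} {\bf Application 2: Work of Rudvalis and Shinoda} \end{center}

For $GL(n,q)$, Fulman \cite{F1} explained the product formula for the number
of parts by finding independent geometric variables in the tableau. Here is
the symplectic and orthogonal counterpart. Let $h_j$ be the number of double
moves which both begin and end with $2j-1$ or $2j$ parts. A move caused by the
last coin counts as a double move. Define $A_0=1$ and, for $j\ge1$,
\[ \begin{array}{l|l|l}
&A_{2j-1}(u)&A_{2j}(u)\\ \hline
Sp&(q^{2j}-1)u^{2j}/|Sp(2j,q)|&u^{2j}/|Sp(2j,q)|\\
O\ (q\mbox{ odd})&u^{2j-1}/|Sp(2j-2,q)|&q^{2j}u^{2j}/|Sp(2j,q)|
\end{array} \]
In type $O$ with $q$ even, let $A_k$ be $q^k$ times its symplectic value.

\begin{theorem}\label{geom}
In types $Sp$ and $O$, for every $q$, condition the output to have $k$ parts.
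Then $h_1,\dots,h_{\lceil k/2\rceil}$ are independent, and $h_j$ takes the
value $h$ with probability $(1-p_j)p_j^h$, where $p_j=u^2/q^{2j-1}$. Moreover,
for $|x|\leq 1$,
\[ \sum_{C:\,k(C)=k}x^{\dim C}M_u(C)=
\frac{A_k(ux)}{Z(u)\prod_{j=1}^{\lceil k/2\rceil}(1-u^2x^2/q^{2j-1})}. \]
\end{theorem}

\begin{proof}
By the last assertion of Theorem \ref{main}, type $O$ with $q$ even follows
from type $Sp$. Consider the other cases.

A move raises the number of parts by at most $2$, so a path visits each pair
$\{2j-1,2j\}$ with $j\le\lceil k/2\rceil$. In type $O$, a double move raises
the number of parts by $0$ or $2$, so the dimension and the number of parts
always have the same parity. In both types it follows that
\begin{equation}\label{dim}
\lceil\dim C/2\rceil=\lceil k/2\rceil+\sum_jh_j.
\end{equation}
The paths with $k$ parts and all $h_j=0$ are therefore those ending at an
identity class or, in type $Sp$ with $k$ odd, at a class of transvections.
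There are $q^{2j}-1$ transvections in $Sp(2j,q)$. The standard formulas for
the group orders now show that these paths have total weight $A_k$.

Let $a$ and $b$ be the total weights of the paths with given $h_1,\dots,h_j$
which end with $2j-1$ and $2j$ parts respectively. We claim that
\[ (a,b)=(A_{2j-1},A_{2j})\prod_{i\le j}p_i^{h_i}. \]
By (\ref{kstep}), the total weight of the moves from a given class to classes
with a given number of parts depends only on the two numbers of parts. So the
vector $(a,b)$ for $(h_1,\dots,h_{j-1},0)$ is a fixed linear function of the
vector for $(h_1,\dots,h_{j-1})$. By induction on $j$, the claim holds when
$h_j=0$.

Now raise $h_j$ by one, and call the new weights $a',b'$. The moves which keep
$i$ parts have total weight $u^2/q^i$. Hence $a'=p_ja$ and
\[ b'=\frac{p_j}q\,b+\begin{cases}
\dfrac{p_j(1-1/q)}{q^{2j}-1}\,a&\mbox{in type }Sp\\[2ex]
\dfrac{u(q-1)}{q^{2j}-1}\,a'&\mbox{in type }O.\end{cases} \]
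By induction $b/a=A_{2j}/A_{2j-1}$, which is $1/(q^{2j}-1)$ in type $Sp$ and
$uq/(q^{2j}-1)$ in type $O$. In both types the second term is $p_j(1-1/q)b$.
So $b'=p_jb$, proving the claim.

Independence now follows from part 2 of Theorem \ref{main}. Summing over the
$h_j$ and using (\ref{dim}) gives the generating function.
\end{proof}

The next lemma connects $M_1$ with large groups. It is known from the theory
of cycle indices (see \cite{F2} for odd $q$), and we include the short proof.

\begin{lemma}\label{limit}
In any type and characteristic, choose $V$ uniformly among the isometry types
of dimension $n$, and choose $g$ uniformly in $G(V)$. As $n\to\infty$ through
the possible dimensions, the class of $g$ on its generalized $1$-eigenspace
converges in law to $M_1$.
\end{lemma}

\begin{proof}
Let $\delta_n$ be the sum, over the isometry types of dimension $n$, of the
proportion of elements with no nonzero fixed vector. The generalized
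$1$-eigenspace is an orthogonal summand. So the chance of the class $C$,
summed over the isometry types, is $\delta_{n-\dim C}/|\Aut C|$. Hence
$Z(u)\sum\delta_nu^n=\sum_Vu^{\dim V}$. The right side is
\[ \frac1{1-u},\qquad\frac1{1-u^2},\qquad\frac{1+u}{1-u},\qquad
\frac{1+u^2}{1-u^2} \]
in types $U$, $Sp$, $O$ with $q$ odd, and $O$ with $q$ even. By (\ref{Z}),
$\sum\delta_nu^n$ is an entire function divided by $1-u$, or an even entire
function divided by $1-u^2$. Evaluating that function at $u=1$ shows that
$\delta_n$ tends to the number of isometry types divided by $Z(1)$.
\end{proof}

Call a stage {\em active} if it makes a move. For $u=1$ one has $z_N=1+c/Q^N$,
so the stages are active independently, with probabilities $c/(Q^N+c)$.

\begin{theorem}\label{RS}
Let $u=1$. In the three cases of the table, the number of parts at the end of
stage $N$ has the same law as the number of active stages among the first $N$.
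Consequently the limiting chance of a $k$ dimensional fixed space is given by
the formula of Rudvalis and Shinoda \cite{RS},
\[ \Big[\prod_{N\ge1}\frac1{1+c/Q^N}\Big]\frac{c^k}{(Q-1)(Q^2-1)\cdots(Q^k-1)}. \]
This formula also holds in type $O$ with $q$ even, with $Q=c=q$.
\end{theorem}

\begin{proof}
Let $w_k$ be the sum of $W(C)$ over the classes with $k$ parts, so that
$w_0=1$ and $w_{-1}=0$. Lemma \ref{key} and (\ref{kstep}) give, for $k\ge1$,
\[ (1-Q^{-k})(Q^k-1)w_k=(c-1+Q^{1-k}-cQ^{-k})w_{k-1}+cQ^{1-k}w_{k-2}. \]
By induction, $cw_{k-2}=(Q^{k-1}-1)w_{k-1}$, so the right side equals
$c(1-Q^{-k})w_{k-1}$. Thus $w_k=c^k/\prod_{i=1}^k(Q^i-1)$.

By the $q$-binomial theorem, $w_kf_N(k)$ is the coefficient of $x^k$ in
$\prod_{i=1}^N(1+cx/Q^i)$. Part 1 of Theorem \ref{main} now gives the first
assertion. The formula follows on letting $N\to\infty$ and applying Lemma
\ref{limit}. In type $O$ with $q$ even, the symplectic probabilities are
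multiplied by $q^k/2$, which gives the stated value.
\end{proof}

\begin{center} {\bf Application 3: Work of Lusztig on unipotent elements of a
given rank} \end{center}

Theorem \ref{geom} yields counts of the kind obtained by Lusztig \cite{Lu},
with the same proof in all characteristics. We record the symplectic case.

\begin{cor}
For every $q$ and $1\le j\le n$, the number of unipotent elements of
$Sp(2n,q)$ whose fixed space has dimension $2j$ is
\[ \frac{|Sp(2n,q)|}{q^{n-j}|Sp(2j,q)|}
\prod_{i=1}^{n-j}\frac{1-q^{-2(j+i-1)}}{1-q^{-2i}}. \]
The number whose fixed space has dimension $2j-1$ is $q^{2j}-1$ times as
large.
\end{cor}

\begin{proof}
By Theorem \ref{geom}, the proportion of elements of $Sp(2n,q)$ which are
unipotent with $k\in\{2j-1,2j\}$ parts is the coefficient of $u^{2n}$ in
$A_k(u)/\prod_{i=1}^j(1-u^2/q^{2i-1})$. Expand the product by the $q$-binomial
theorem.
\end{proof}

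\begin{thebibliography}{99}

\bibitem{BBC} G. Barraquand, A. Borodin and I. Corwin, Half-space Macdonald
processes, {\em Forum Math. Pi} 8 (2020), e11.

\bibitem{Bor} A. Borodin, Limit Jordan normal form of large triangular
matrices over a finite field, {\em Funct. Anal. Appl.} 29 (1995).

\bibitem{Cr} M. C. Crabb, Counting nilpotent endomorphisms, {\em Finite Fields
Appl.} 12 (2006).

\bibitem{CO} C. Cuenca and G. Olshanski, Infinite-dimensional groups over
finite fields and Hall--Littlewood symmetric functions, arXiv:2102.01947.

\bibitem{F1} J. Fulman, A probabilistic approach toward the finite general
linear and unitary groups, arXiv preprint (1997). Expanded version in
{\em J. Algebra} 212 (1999).

\bibitem{F2} J. Fulman, A probabilistic approach to conjugacy classes in the
finite symplectic and orthogonal groups, {\em J. Algebra} 234 (2000),
arXiv:math/0003010.

\bibitem{FG} J. Fulman and R. Guralnick, Conjugacy class properties of the
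extension of $GL(n,q)$ generated by the inverse transpose involution,
arXiv:math/0304047.

\bibitem{FST} J. Fulman, J. Saxl and P. H. Tiep, Cycle indices for finite
orthogonal groups of even characteristic, arXiv:1004.2678.

\bibitem{Kaw} N. Kawanaka, On subfield symmetric spaces over a finite field,
{\em Osaka J. Math.} 28 (1991).

\bibitem{Le} T. Leinster, The probability that an operator is nilpotent,
arXiv:1912.12562.

\bibitem{Lu} G. Lusztig, A note on counting nilpotent matrices of fixed rank,
{\em Bull. London Math. Soc.} 8 (1976).

\bibitem{MacW} J. MacWilliams, Orthogonal matrices over finite fields,
{\em Amer. Math. Monthly} 76 (1969).

\bibitem{RS} A. Rudvalis and K. Shinoda, An enumeration in finite classical
groups, technical report, University of Massachusetts, Amherst (1988).

\bibitem{Tay} D. E. Taylor, {\em The Geometry of the Classical Groups},
Heldermann, 1992.

\bibitem{Wall} G. E. Wall, On the conjugacy classes in the unitary, symplectic
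and orthogonal groups, {\em J. Austral. Math. Soc.} 3 (1963).

\bibitem{War} S. O. Warnaar, Rogers--Szeg\H{o} polynomials and
Hall--Littlewood symmetric functions, {\em J. Algebra} 303 (2006).

\end{thebibliography}

\end{document}
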